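\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\hypersetup{colorlinks=true, linkcolor=black}

\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Bs}{Bs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\OO}{\mathcal O}
\newcommand{\SB}{\mathbf B}
\newcommand{\bir}{\dashrightarrow}
\newcommand{\rddown}[1]{\left\lfloor{#1}\right\rfloor}

\begin{document}

\title[A short proof of finite generation]{A short proof of finite generation for klt 3-folds in char $p$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Waldron's theorem that projective klt threefold pairs with $\Q$-boundary in characteristic $p>5$ have finitely generated log canonical rings, and of log abundance for these pairs when $\kappa=2$. In Kodaira dimension two we take one log minimal model and apply a lemma of Zariski to a hyperplane section.
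\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of characteristic $p>5$.

Birkar \cite{Bir} constructed log minimal models of klt threefold pairs and proved finite generation of the log canonical ring when $K_X+B$ is big. He pointed out that only Kodaira dimension two remained open. That case was settled by Waldron \cite{Wal}, whose theorem we reprove.

\begin{thm}\label{fingen}
For every projective klt pair $(X,B)$ of dimension $3$ over $k$, with $B$ a $\Q$-boundary, the $k$-algebra
$$R(K_X+B)=\bigoplus_{m\geq 0}H^0(X,\rddown{m(K_X+B)})$$
is finitely generated.
\end{thm}

Waldron deduces this from the following case of log abundance, which we also recover.

\begin{thm}\label{abund}
In the situation of Theorem \ref{fingen}, if $K_X+B$ is nef and has Kodaira dimension $2$, then it is semi-ample.
\end{thm}

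The proof in \cite{Wal}, modelled on \cite{FA}, uses the nef reduction map and Keel's theory \cite{Keel} to map $X$ to an algebraic space. It makes this map equidimensional by a sequence of LMMPs with scaling, and then proves that the target is projective and $\Q$-factorial. Contractions to algebraic spaces are also used in the relative and mixed characteristic version of Bernasconi, Brivio and Stigant \cite{BBS}, and in Xu's extension to lc pairs in characteristic $p>3$ \cite{Xu}. The recent preprints \cite{BWX,OAI} on abundance address a different case, numerical dimension one.

Our argument does not construct a contraction first. Let $F$ be the sum of the prime divisors in the stable base locus of $K_X+B$. Adding $\epsilon F$ to the boundary does not change the log canonical ring, and on a log minimal model of $(X,B+\epsilon F)$ the stable base locus contains no divisor. On a hyperplane section it is therefore finite, and Zariski's lemma gives semi-ampleness there. This section dominates the base of the Iitaka fibration, so semi-ampleness passes to the base and from there to the threefold.

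From the minimal model program we quote only two results of Birkar (Theorem \ref{birkar}), both of which \cite{Wal} also needs. Beyond these we make no use of algebraic spaces, Keel's theorem, nef reduction, Chow varieties, termination with scaling or a canonical bundle formula. The assumption on the characteristic matters only through Theorem \ref{birkar}.

The individual tools are known, and the contribution of this note is the way they are combined. Contracting a divisor by adding a small multiple of it to the boundary is the idea of \cite[4.2]{Wal}, where a reference to Moriwaki is given. Adding components of the stable base locus is familiar from \cite{BCHM}. Hyperplane sections and norms occur in \cite[3.3]{Wal}, and semi-ampleness is descended by norms in \cite[2.10]{Keel} and \cite{BBS}. Further sources are given below. We prove all the lemmas so that the whole argument can be read here.

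\section{Preliminaries}

\subsection{Section rings}

Let $L$ be a $\Q$-divisor on a normal projective variety $X$. We regard
$$H^0(X,\rddown{mL})=\{u\in k(X)^*: \Div u+mL\geq 0\}\cup\{0\}$$
as a subspace of $k(X)$, and $R(L)=\bigoplus_{m\geq0}H^0(X,\rddown{mL})t^m$ as a subring of $k(X)[t]$. Equalities of section rings are meant in this sense. If $L\geq 0$, then $\kappa(L)$ is the transcendence degree of the field generated by these subspaces. We write $|L|_\Q$ for the set of effective $\Q$-divisors $M\sim_\Q L$, and $\SB(L)$ for the intersection of their supports. If $L$ is $\Q$-Cartier, then $\SB(L)=\Bs|mL|$ for sufficiently divisible $m$.

We use the following standard facts freely. Finite generation of $R(L)$ is unaffected by replacing $L$ with a positive multiple or a $\Q$-linearly equivalent divisor, and it holds when $L$ is semi-ample. If $\phi$ is a birational morphism of normal projective varieties, $L$ is $\Q$-Cartier and $E\geq0$ is $\phi$-exceptional, then $R(\phi^*L+E)=R(L)$. A nef divisor is big exactly when its top self-intersection is positive.

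\begin{lem}\label{fixed}
Suppose $|L|_\Q\neq\emptyset$, and let $F\geq 0$ be a $\Q$-divisor supported in $\SB(L)$. Then $|L+F|_\Q=|L|_\Q+F$, and hence $R(L+F)=R(L)$.
\end{lem}

\begin{proof}
Suppose $G\in|L+F|_\Q$ and $G-F$ is not effective. Choose $M\in|L|_\Q$, and let $s\in[0,1)$ be the largest number for which
$$M_s=(1-s)M+s(G-F)$$
is effective. It is rational, so $M_s\in|L|_\Q$. By maximality, some prime divisor $P$ has coefficient zero in $M_s$ and negative coefficient in $G-F$. The first property gives $P\not\subset\SB(L)$ and the second gives $P\subset\Supp F$, a contradiction.
\end{proof}

\subsection{Log minimal models}

Projective log resolutions exist in dimension three; see \cite[2.4]{Bir} for references.

\begin{thm}[{\cite[1.2 and 1.3]{Bir}}]\label{birkar}
Let $(X,\Delta)$ be a projective klt threefold pair over $k$ with $\Q$-boundary.
\begin{enumerate}
\item If $K_X+\Delta$ is pseudo-effective, then $(X,\Delta)$ has a log minimal model.
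\item If $K_X+\Delta$ is big, then $R(K_X+\Delta)$ is finitely generated.
\end{enumerate}
\end{thm}

As the pair is klt, the model in (1) is a birational map $\psi\colon X\bir Y$ to a $\Q$-factorial normal projective variety such that $\psi^{-1}$ contracts no divisor and $\psi_*(K_X+\Delta)$ is nef. On a common resolution, the pullback of $K_X+\Delta$ exceeds that of $\psi_*(K_X+\Delta)$ by an effective divisor exceptional over $Y$. Thus $R(K_X+\Delta)=R(\psi_*(K_X+\Delta))$.

\subsection{Semi-ampleness on surfaces}

Surfaces are integral, but not necessarily normal. The first lemma is due to Zariski \cite{Zar}. The second is a case of \cite[2.10]{Keel}.

\begin{lem}\label{zariski}
Let $L$ be a Cartier divisor on a projective surface $S$. If $L^2>0$ and $\Bs|L|$ is finite, then $L$ is semi-ample.
\end{lem}

\begin{proof}
The divisor $L$ is nef and big, so by Kodaira's lemma it has degree zero on only finitely many curves. Choose $C\in|L|$ containing none of them. Then $L|_C$ is ample, so for $m\gg0$ the bundle $\OO_C(mL)$ is globally generated and has no $H^1$. We get exact sequences
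$$H^0(S,mL)\to H^0(C,mL)\to H^1(S,(m-1)L)\to H^1(S,mL)\to0.$$
The numbers $h^1(S,mL)$ are eventually non-increasing, hence eventually constant, and then the first map is surjective. For such $m$ the system $|mL|$ has no base point on $C$. It has none elsewhere because it contains $mC$.
\end{proof}

\begin{lem}\label{norm}
Let $g\colon T\to Z$ be a surjective morphism of projective surfaces with $Z$ smooth, and let $D$ be a divisor on $Z$. If $g^*D$ is semi-ample, then so is $D$.
\end{lem}

\begin{proof}
Let $|mg^*D|$ be free and let $z\in Z$ be a closed point. The bundle $\OO_T(mg^*D)$ is trivial on the proper scheme $g^{-1}(z)$, so a general $G\in|mg^*D|$ is disjoint from $g^{-1}(z)$. Then $g_*G\sim m\deg(g)D$ is effective and avoids $z$.
\end{proof}

\section{Equidimensional models}

We use flattening \cite[I.5.2.2]{RG} in the following form. For a surjective morphism $W_0\to Z_0$ of projective varieties, there is a projective birational morphism $Z\to Z_0$ such that the main component of $W_0\times_{Z_0}Z$ is flat over $Z$. The same then holds for every higher model of $Z$.

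The last assertion of the next lemma is a version of Kawamata's result \cite[2.1]{Kaw}; compare \cite[5.6]{BW} and \cite[3.2]{Wal}.

\begin{lem}\label{descent}
Let $L\geq0$ be a $\Q$-Cartier $\Q$-divisor on a normal projective threefold $X$, with $\kappa(L)=d\in\{1,2\}$. There exist a normal projective variety $W$, a birational morphism $\phi\colon W\to X$, a surjective morphism $f\colon W\to Z$ to a smooth projective variety of dimension $d$, and a big $\Q$-divisor $D$ on $Z$, such that $R(L)=R(D)$. If $d=2$ and $L$ is nef, then moreover $\phi^*L=f^*D$.
\end{lem}

\begin{proof}
\emph{Step 1: construction of $D$.}
Let $K$ be the algebraic closure in $k(X)$ of the field generated by the spaces $H^0(X,\rddown{mL})$. Flatten the graph of the rational map from $X$ to a projective model of $K$, taking the new base $Z$ to be smooth, and normalise the total space. This gives $\phi\colon W\to X$ and an equidimensional morphism $f\colon W\to Z$. The fibres of $f$ are connected because $K=k(Z)$ is algebraically closed in $k(W)$.

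Put $M=\phi^*L$. Every prime divisor of $W$ maps onto $Z$ or onto a prime divisor of $Z$. Hence there is a largest $\Q$-divisor $D$ on $Z$ with $f^*D\leq M$. Its coefficient at a prime divisor $\Gamma$ is
$$\min_{f(P)=\Gamma}\ \frac{\mult_PM}{\mult_Pf^*\Gamma},$$
where $P$ runs over prime divisors of $W$. For $u\in K^*$ and $m>0$ it follows that
$$\Div_W u+mM\geq0\iff \Div_Zu+mD\geq0 .$$
All sections of multiples of $L$ lie in $K$, so $R(L)=R(M)=R(D)$. In particular $D$ is big.

\smallskip
\emph{Step 2: the nef case.}
Suppose $d=2$ and $L$ is nef, and put $N=M-f^*D\geq0$. Write $D\sim_\Q A+E$ with $A$ ample and $E\geq0$. The divisors $M$ and $f^*A$ are nef, $M-f^*A\sim_\Q N+f^*E\geq 0$, and $M$ is not big. Therefore
$$0=M^3\geq M^2\cdot f^*A\geq M\cdot(f^*A)^2\geq0.$$
Given a closed point $z\in Z$, choose $H_1,H_2\in|rA|$ through $z$ with no common component, where $r$ is large and divisible. By equidimensionality, $f^*H_1\cdot f^*H_2$ is an effective $1$-cycle whose support contains $f^{-1}(z)$. The nef divisor $M$ has degree zero on this cycle. So $N\cdot C=M\cdot C=0$ for every component $C$ of $f^{-1}(z)$, and each such $C$ either lies in $\Supp N$ or is disjoint from it.

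As the fibres are connected, $\Supp N$ is a union of fibres. If $N\neq0$, its support therefore contains $f^{-1}(\Gamma)$ for some curve $\Gamma\subset Z$. Then $f^*(D+\delta\Gamma)\leq M$ for small $\delta>0$, contradicting the maximality of $D$.
\end{proof}

Part (1) of the following is a known property of nef and abundant divisors; compare \cite{MR}. Part (2) replaces the study of the algebraic space in \cite{Wal}.

\begin{prop}\label{criterion}
Let $L$ be a nef $\Q$-Cartier $\Q$-divisor with $\kappa(L)=2$ on a normal projective threefold $X$.
\begin{enumerate}
\item For every prime divisor $P$ on $X$ we have $\inf_{M\in|L|_\Q}\mult_PM=0$.
\item If $\SB(L)$ contains no divisor, then $L$ is semi-ample.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $L\geq0$. Lemma \ref{descent} gives $\phi^*L=f^*D$, where $D$ is big, and is nef because its pullback is.

(1) Let $P_W$ be the birational transform of $P$, and write $D\sim_\Q A+E$ with $A$ ample and $E\geq0$. For rational $0<\delta<1$, the ample divisor $(1-\delta)D+\delta A$ is $\Q$-linearly equivalent to some $A_\delta\geq0$ whose support does not contain $f(P_W)$. The divisor $\phi_*f^*(A_\delta+\delta E)$ belongs to $|L|_\Q$, and its coefficient at $P$ is $\delta\mult_{P_W}f^*E$. Now let $\delta$ tend to $0$.

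(2) After taking multiples, $L$ and $D$ are Cartier and $\dim\Bs|L|\leq1$. Choose a hyperplane section $H\subset X$ meeting $\Bs|L|$ in a finite set. A general fibre of $f$ is not contracted by $\phi$, so it meets $\phi^{-1}(H)$. Hence some component $T$ of $\phi^{-1}(H)$ maps onto $Z$. We have
$$(\phi^*L)^2\cdot T=\deg(T/Z)\,D^2>0,$$
so $S=\phi(T)\subset H$ is a surface with $L^2\cdot S>0$. The base locus of $L|_S$ is finite, and Lemma \ref{zariski} shows that $L|_S$ is semi-ample. Its pullback to $T$ is $(f|_T)^*D$, so $D$ is semi-ample by Lemma \ref{norm}. Thus $\phi^*L=f^*D$ is semi-ample, and so is $L$ because $\phi_*\OO_W=\OO_X$.
\end{proof}

\section{Proof of main results}

Both theorems follow from the case below, in which $K_X+B$ need not be nef.

\begin{prop}\label{kappa2}
Theorem \ref{fingen} holds when $\kappa(K_X+B)=2$.
\end{prop}

\begin{proof}
Take a log resolution $\pi\colon X'\to X$ and write $K_{X'}+B'=\pi^*(K_X+B)+E$, where $B',E\geq0$ have no common component. The pair $(X',B')$ is klt and $E$ is exceptional, so we may assume that $X$ is smooth.

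Put $L=K_X+B$, and let $F$ be the sum of the prime divisors contained in $\SB(L)$. Fix a rational $\epsilon>0$ such that $(X,B+\epsilon F)$ is klt. By Theorem \ref{birkar}(1) this pair has a log minimal model $\psi\colon X\bir Y$. The divisor $L_Y=\psi_*(L+\epsilon F)$ is nef, and Lemma \ref{fixed} gives
$$R(L_Y)=R(L+\epsilon F)=R(L).$$
Consequently $\kappa(L_Y)=2$ and
\begin{equation}\label{systems}
|L_Y|_\Q=\{\psi_*M+\epsilon\psi_*F:\ M\in|L|_\Q\}.
\end{equation}
Every member of $|L_Y|_\Q$ is at least $\epsilon\psi_*F$, so $\psi_*F=0$ by Proposition \ref{criterion}(1).

Each prime divisor $P$ on $Y$ is therefore the birational transform of a prime divisor on $X$ which is not contained in $\SB(L)$. By \eqref{systems}, $P$ is not contained in $\SB(L_Y)$. Proposition \ref{criterion}(2) now shows that $L_Y$ is semi-ample, so $R(L)=R(L_Y)$ is finitely generated.
\end{proof}

\begin{proof}[Proof of Theorem \ref{abund}]
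By Proposition \ref{kappa2}, there is a Cartier multiple $L$ of $K_X+B$ such that $R(L)$ is generated in degree one. Let $\mu\colon X'\to X$ be the normalised blow-up of the base ideal of $|L|$, so that $|\mu^*L|=|M|+G$ with $|M|$ free and $G\geq0$. Generation in degree one implies that every member of $|m\mu^*L|$ is at least $mG$. Hence every member of $|\mu^*L|_\Q$ is at least $G$. Proposition \ref{criterion}(1), applied to $\mu^*L$, gives $G=0$. Thus $|L|$ is free.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fingen}]
Let $\kappa=\kappa(K_X+B)$. If $\kappa=-\infty$, the ring is $k$. Otherwise it suffices to consider $R(L)$ for some $L\in|K_X+B|_\Q$. If $\kappa=0$, then $R(L)=k[t]$. If $\kappa=1$, then Lemma \ref{descent} identifies $R(L)$ with the section ring of a big, hence ample, $\Q$-divisor on a smooth curve, which is finitely generated. The case $\kappa=2$ is Proposition \ref{kappa2}, and the case $\kappa=3$ is Theorem \ref{birkar}(2).
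\end{proof}

\end{document}
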